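\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ent}{\operatorname{Ent}}
\title{The sharp asymptotic constant in\\ Talagrand's convolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi_\tau(\eta)$ be the supremum of $\eta\,\mu(P_\tau f>\eta)$ over all probability densities $f$ on Boolean hypercubes of all dimensions, where $P_\tau$ is the heat semigroup. Talagrand's convolution conjecture, proved recently, says that $\psi_\tau(\eta)=O_\tau(1/\sqrt{\log\eta})$. We find the exact asymptotics: with $\rho=e^{-\tau}$,
\[
\lim_{\eta\to\infty}\sqrt{\log\eta}\;\psi_\tau(\eta)
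=\sqrt{\frac{1+\rho}{1-\rho}\cdot\frac{(1+\rho)\log(1+\rho)+(1-\rho)\log(1-\rho)}{4\pi\rho^2}}.
\]
The estimate is uniform in $\tau$ throughout the regime in which $\psi_\tau(\eta)\to0$, and $\pi/2$ times this constant is admissible for every $\eta>1$. We also find the sharp asymptotic constant for the resampling semigroup on the powers of any finite probability space. For the Ornstein--Uhlenbeck semigroup we determine the optimal tail up to a relative error that is polynomially small in $\eta$.
\end{abstract}

\section{Introduction}

Let $\mu$ be the uniform measure on $\{-1,1\}^n$. For $\tau>0$ write $\rho=e^{-\tau}$. The heat semigroup acts by
\[
P_\tau f(x)=\int f(y)\prod_{i=1}^n(1+\rho x_iy_i)\,d\mu(y).
\]
For $\eta>1$, the worst dimension-free tail of $P_\tau$ on $L^1$ is measured by
\[
\psi_\tau(\eta):=\sup\{\eta\,\mu(P_\tau f>\eta):\ n\ge1,\ f\ge0,\ \|f\|_1=1\}.
\]
Markov's inequality gives $\psi_\tau\le1$, and Talagrand \cite{Tal89,Tal16} conjectured that
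\begin{equation}\label{eq:tal}
\psi_\tau(\eta)\le\frac{c_\tau}{\sqrt{\log\eta}}\qquad\text{for all }\eta>1 .
\end{equation}
Chen \cite{Chen} proved this with an extra factor $(\log\log\eta)^{3/2}$, using a perturbed reverse heat process. Xiang and Zhang \cite{XZ} lowered the factor to $\log\log\eta$, and Lu, Guo and Fang \cite{LGF} removed it. The best bound known to us is due to Shaposhnikov \cite{Sha}, whose short martingale argument gives \eqref{eq:tal} with $c_\tau=\sqrt\kappa$, where $\kappa:=(1+\rho)/(1-\rho)$.

Our main result identifies the asymptotics of $\psi_\tau$ exactly. Put
\[
d(\rho):=\frac{(1+\rho)\log(1+\rho)+(1-\rho)\log(1-\rho)}{2\rho^2}\in\big(\tfrac12,\log2\big),
\qquad C_\tau:=\sqrt{\frac{\kappa\,d(\rho)}{2\pi}} .
\]

\begin{theorem}\label{thm:main}
There is a universal constant $c$ such that, whenever $\tau>0$ and $\lambda:=\log\eta/(2\pi C_\tau^2)\ge2$,
\[
\frac{C_\tau}{\sqrt{\log\eta}}\Big(1-c\,\frac{\log\lambda}{\lambda}\Big)
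\le\psi_\tau(\eta)\le
\frac{C_\tau}{\sqrt{\log\eta}}\Big(1+c\,\frac{\log\lambda}{\sqrt\lambda}\Big).
\]
In particular, $\sqrt{\log\eta}\;\psi_\tau(\eta)\to C_\tau$ as $\eta\to\infty$.
\end{theorem}

The second result has no error term. Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail function. The Gaussian isoperimetric function $I$ is defined by $I(\bar\Phi(r))=\varphi(r)$ and $I(0)=I(1)=0$.

\begin{theorem}\label{thm:iso}
Let $f\ge0$ with $\|f\|_1=1$, let $\eta>1$, and put $A=\{P_\tau f>\eta\}$ and $d\nu=P_\tau f\,d\mu$. Then
\begin{equation}\label{eq:iso}
\eta\,I(\mu(A))\le 2\sqrt\pi\,C_\tau\sqrt{\nu(A)(1-\nu(A))}.
\end{equation}
Consequently, \eqref{eq:tal} holds with $c_\tau=\frac\pi2C_\tau$.
\end{theorem}

\subsection{A few comments on the constant}

First, $C_\tau<\sqrt\kappa/3$ and $\frac\pi2C_\tau<0.53\sqrt\kappa$. So both theorems improve on \cite{Sha} for every $\tau$.

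Second, $\lambda$ is comparable to $(1-e^{-\tau})\log\eta$. We shall see that $\psi_\tau(\eta)\asymp(1+\lambda)^{-1/2}$ for all $\tau$ and $\eta$. Hence Theorem~\ref{thm:main} gives the exact asymptotics along every sequence of pairs $(\tau,\eta)$ for which $\psi_\tau(\eta)\to0$.

Third, the lower bound comes from averages of copies of $\prod_i(1+x_i)$. This is the function Talagrand used to show that $1/\sqrt{\log\eta}$ is the best possible order \cite{Tal16}. Theorem~\ref{thm:main} shows that it is asymptotically extremal.

Fourth, one may hope that \eqref{eq:tal} holds with $c_\tau=C_\tau$ for all $\eta>1$. This is false in general. Take $\rho=\frac12$ and $f=(1+x_1)(1+x_2)$, and let $\eta\uparrow\frac94$. Then $\eta\sqrt{\log\eta}\,\mu(P_\tau f>\eta)$ tends to $\frac9{16}\sqrt{\log(9/4)}>0.506$, whereas $C_\tau<0.5$. The least constant in \eqref{eq:tal} lies in $[C_\tau,\frac\pi2C_\tau]$, and we do not determine it.

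Finally, our proofs start from Shaposhnikov's comparison inequality \cite[Section~3]{Sha}. It bounds a martingale transform under $\mu$ by another one under the joint law of the input and the output of the noise. He applies it to a transform stopped at the level $\eta$ and concludes by Cauchy--Schwarz. For Theorem~\ref{thm:main} we instead give the transform a fixed energy budget, prove a sharp inequality between entropy and that energy, and replace Cauchy--Schwarz by a normal approximation. For Theorem~\ref{thm:iso} we build the transform from the set $A$ rather than from $f$.

\subsection{Remarks on other product spaces}

Marsh \cite{Mar} extended \eqref{eq:tal} to tensor powers of finite-state Markov semigroups, with a constant that is not explicit. We prove Theorem~\ref{thm:main} in that generality.

Let $\omega$ be a probability measure of full support on a finite set $\Omega$, and let $0<\alpha<1<\beta$. Let $k:\Omega^2\to[\alpha,\beta]$ have $\omega$-integral $1$ in each variable when the other is fixed. Put $\mu=\omega^{\otimes n}$ and
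\[
Kf(x)=\int f(y)\prod_{i=1}^nk(x_i,y_i)\,d\mu(y).
\]
Define $\psi_k$ like $\psi_\tau$, with $K$ in place of $P_\tau$, and set
\begin{equation}\label{eq:R}
R=R(\alpha,\beta):=\frac{\beta}{\beta-\alpha}\Big(\frac{\beta\log\beta}{\beta-1}+\frac{\alpha\log\alpha}{1-\alpha}\Big),
\qquad \lambda:=\frac{\alpha\log\eta}{R}.
\end{equation}

\begin{theorem}\label{thm:gen}
There is a universal constant $c$ such that, for $\lambda\ge2$,
\[
\psi_k(\eta)\le\frac1{\sqrt{2\pi\lambda}}\Big(1+c\,\frac{\log\lambda}{\sqrt\lambda}\Big).
\]
Suppose in addition that $k(\cdot,y_0)$ takes only the values $\alpha$ and $\beta$ for some $y_0\in\Omega$. Then, for $\lambda\ge2$,
\[
\psi_k(\eta)\ge\frac1{\sqrt{2\pi\lambda}}\Big(1-c\,\frac{\log\lambda}{\lambda}\Big),
\]
and $\psi_k(\eta)\asymp(1+\lambda)^{-1/2}$ for all $\eta>1$.
\end{theorem}

For example, let $|\Omega|\ge2$, and keep each coordinate with probability $\rho$, resampling it from $\omega$ otherwise. Then $k(x,y)=1-\rho+\rho\one_{x=y}/\omega(y)$. If $p$ is the mass of a lightest atom $y_0$, the additional hypothesis holds with $\alpha=1-\rho$ and $\beta=1-\rho+\rho/p$. With $q=\rho+(1-\rho)p$, we obtain
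\[
\lim_{\eta\to\infty}\sqrt{\log\eta}\;\psi_k(\eta)
=\sqrt{\frac{q}{2\pi\rho^2(1-q)}\Big(q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\Big)} .
\]
This covers all biased hypercubes. The limit depends on $\omega$ only through its lightest atom, as does the log-Sobolev constant of the same semigroup \cite{DSC}.

\subsection{Remarks on the Gaussian counterpart}

Let $\gamma_n$ be the standard Gaussian measure, let $s=\sqrt{1-\rho^2}$, and let $P^{\rm OU}_\tau f(x)=\int f(\rho x+sy)\,d\gamma_n(y)$. The analogue of \eqref{eq:tal} was first studied in \cite{BBBOW}. Eldan and Lee \cite{EL} proved it up to an iterated logarithm, which Lehec \cite{Leh} removed. Shaposhnikov \cite{Sha} obtained the constant $1/(s\sqrt2)$. In this setting \eqref{eq:iso} has a stronger form, which nearly solves the extremal problem.

\begin{theorem}\label{thm:gauss}
Let $f\ge0$ with $\int f\,d\gamma_n=1$, let $\eta>1$, and put $A=\{P^{\rm OU}_\tau f>\eta\}$ and $d\nu=P^{\rm OU}_\tau f\,d\gamma_n$. Then
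\begin{equation}\label{eq:giso}
s\,\eta\,I(\gamma_n(A))\le I(\nu(A)).
\end{equation}
If $\eta\ge1/s$ and $r=\sqrt{2\log(s\eta)}$, then in every dimension
\begin{equation}\label{eq:gtail}
\big(1-(s\eta)^{-4s^2/\rho^4}\big)\bar\Phi(r)\le\sup_f\gamma_n(P^{\rm OU}_\tau f>\eta)\le\bar\Phi(r).
\end{equation}
For $\tau\ge1$, the least constant in the Gaussian analogue of \eqref{eq:tal} is exactly $1/(s\sqrt{4\pi})$.
\end{theorem}

Formally setting $s=1$ in the upper bound gives the sharp deviation inequality for log-convex densities of Gozlan, Madiman, Roberto and Samson \cite{GMRS}. Theorem~\ref{thm:gauss} is proved in Appendix~\ref{app:gauss}.

\paragraph{Notation.} The letter $c$ denotes a universal positive constant whose value may change. The constants implicit in $O(\cdot)$ and $\asymp$ are universal as well. We write $t_+=\max\{t,0\}$. The point $x^{i\to z}$ is $x$ with its $i$-th coordinate replaced by $z$. Integrals in one or two variables $x,z\in\Omega$ are taken against $\omega$.

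\section{Preliminaries}

\subsection{Revealing the coordinates one at a time}

We work in the setting of Theorem~\ref{thm:gen}. Fix $f\ge0$ with $\|f\|_1=1$ and $\eta>1$, and put
\[
g=Kf,\qquad d\nu=g\,d\mu,\qquad A=\{g>\eta\}.
\]
Under a probability measure $\Q$, let $Y$ have law $f\,d\mu$. Given $Y$, let $X_1,\dots,X_n$ be independent with laws $k(\cdot,Y_i)\,d\omega$. Then $X$ has law $\nu$. We write $\E$ for expectation under $\Q$, and $\E_\mu$ for expectation when $X$ has law $\mu$. We use the two filtrations
\[
\cF_i=\sigma(X_1,\dots,X_i),\qquad \cG_i=\sigma(Y,X_1,\dots,X_i).
\]
The conditional density of $X_i$ given $\cF_{i-1}$ is
\[
h_i(x):=\E[k(x,Y_i)\mid\cF_{i-1}]\in[\alpha,\beta].
\]
Thus $M_i:=\prod_{j\le i}h_j(X_j)$ is the density of $\nu$ with respect to $\mu$ on $\cF_i$, and $M_n=g(X)$.

\subsection{Two martingale estimates}

Let $\xi_1,\dots,\xi_n$ be bounded and adapted to a filtration $(\mathcal H_i)$, with $\xi_i\le1$. Since $e^t\le1+t+t^2$ for $t\le1$, successive conditioning gives
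\begin{equation}\label{eq:exp}
\E\exp\Big(\sum_i\xi_i-\sum_i\E[\xi_i+\xi_i^2\mid\mathcal H_{i-1}]\Big)\le1 .
\end{equation}
The next estimate is an instance of Lindeberg's method. Its proof is in Section~\ref{sec:tech}.

\begin{lemma}[Normal approximation]\label{lem:clt}
Let $(L_i)_{i\le n}$ be a martingale with $L_0=0$ and increments in $[-1,1]$. Let $\langle L\rangle_i$ be the sum of the first $i$ conditional variances. For every $v\ge1$,
\[
\E(L_n)_+\le\sqrt{\frac v{2\pi}}+c\log(1+v)+c\,\E(\langle L\rangle_n-v)_+ .
\]
\end{lemma}

\subsection{The Gaussian isoperimetric function}

The function $I$ is continuous on $[0,1]$, symmetric about $\frac12$ and increasing on $[0,\frac12]$. It satisfies $II''=-1$ on $(0,1)$. Let $H=\varphi/\bar\Phi$. The classical bound $H(r)\ge\frac12(r+\sqrt{r^2+8/\pi})$ for $r\ge0$ \cite[7.1.13]{AS} gives
\begin{equation}\label{eq:mills}
H'(r)=H(r)(H(r)-r)\ge2/\pi\qquad(r\ge0).
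\end{equation}

\section{Main proof}

A \emph{flow} is a sequence of $\cF_{i-1}$-measurable functions $w_i:\Omega^2\to[0,\infty)$ such that $w_i(x,z)w_i(z,x)=0$ for all $x,z$. To a flow we associate $S=\sum_iS_i$ and $Z=\sum_iZ_i$, where
\begin{align*}
S_i&:=\int\big[w_i(z,X_i)-w_i(X_i,z)\big]\,d\omega(z),\\
Z_i&:=\int\Big[w_i(z,X_i)-w_i(X_i,z)\frac{k(z,Y_i)}{k(X_i,Y_i)}\Big]\,d\omega(z).
\end{align*}
On the uniform hypercube the following lemma is due to Shaposhnikov \cite[Section~3]{Sha}.

\begin{lemma}[Comparison]\label{lem:comp}
For every flow,
\[
\eta\,\E_\mu[\one_AS]\le\E[\one_AZ].
\]
Moreover, $\E[Z_i\mid\cG_{i-1}]=0$ and
\[
\E[Z_i^2\mid\cG_{i-1}]\le\iint w_i(x,z)^2\,\frac{k(z,Y_i)}{k(x,Y_i)} .
\]
\end{lemma}

The value of the sharp constant comes from the next inequality. For a positive probability density $h$ on $(\Omega,\omega)$, define
\[
\Ent(h):=\int h\log h,\qquad \cE(h):=\iint\frac{(h(z)-h(x))_+^2}{h(z)}\in[0,1].
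\]

\begin{lemma}[Entropy and one-sided energy]\label{lem:ent}
If $\alpha\le h\le\beta$, then
\[
\Ent(h)\le R\,\cE(h),
\]
with equality when $h$ takes only the values $\alpha$ and $\beta$. Also $R\ge\frac12$, $\ 2+\log\beta\le8R$, and $\int h\log^2h\le8R\Ent(h)$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:tech}.

We now choose the flow. Assume $\lambda\ge\lambda_0$, where $\lambda_0$ is a large universal constant, and put
\[
V:=\frac{\log\eta}{R}=\frac\lambda\alpha\ge\lambda,\qquad \delta:=4\sqrt{\frac{\log V}{V}}\le\frac18 .
\]
Let $\sigma$ be the first $i$ with $\sum_{j\le i}\cE(h_j)\ge(1-2\delta)V$, and let $\sigma=n$ if there is none. The event $\{i\le\sigma\}$ belongs to $\cF_{i-1}$, so
\begin{equation}\label{eq:flow}
w_i(x,z):=\one_{i\le\sigma}\Big(1-\frac{h_i(x)}{h_i(z)}\Big)_+\in[0,1]
\end{equation}
is a flow. Put $e_i:=\one_{i\le\sigma}\cE(h_i)$ and $W:=\sum_ie_i$. Then $W\le(1-2\delta)V+1$, and
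\begin{equation}\label{eq:ei}
e_i=\iint w_i(x,z)\big(h_i(z)-h_i(x)\big)=\iint w_i(x,z)^2h_i(z).
\end{equation}

\begin{lemma}[Drift]\label{lem:drift}
The flow \eqref{eq:flow} satisfies $\eta\,\E_\mu[\one_AS]\ge(1-4\delta)V\,\eta\mu(A)-2/V$.
\end{lemma}

\begin{lemma}[Fluctuation]\label{lem:fluct}
The flow \eqref{eq:flow} satisfies $\alpha\,\E Z_+\le\sqrt{(1+3\delta)\lambda/(2\pi)}+c\log\lambda$.
\end{lemma}

\begin{lemma}[Lower bound]\label{lem:lower}
Suppose that $k(\cdot,y_0)$ takes only the values $\alpha$ and $\beta$. For any $\eta>1$ and any $\Lambda\ge\max\{\lambda,\lambda_0\}$,
\[
\psi_k(\eta)\ge\Big(1-\frac1{2\eta}\Big)\Big(1-c\,\frac{\log\Lambda}\Lambda\Big)\frac1{\sqrt{2\pi\Lambda}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gen}]
Let $\lambda\ge\lambda_0$. We have $\E[\one_AZ]\le\E Z_+$ and $\alpha V=\lambda$. So Lemmas \ref{lem:comp}, \ref{lem:drift} and \ref{lem:fluct} give
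\[
(1-4\delta)\,\lambda\,\eta\mu(A)\le\sqrt{\frac{(1+3\delta)\lambda}{2\pi}}+c\log\lambda .
\]
Since $\delta\le4\sqrt{\log\lambda/\lambda}$, the upper bound in Theorem~\ref{thm:gen} follows. The lower bound is Lemma~\ref{lem:lower} with $\Lambda=\lambda$, because $\eta=e^{R\lambda/\alpha}\ge e^{\lambda/2}$.

For $2\le\lambda<\lambda_0$, both bounds follow from $0\le\psi_k\le1$ after enlarging $c$. For any $\lambda<\lambda_0$, Lemma~\ref{lem:lower} with a large constant $\Lambda$ gives $\psi_k(\eta)\asymp1$. This proves Theorem~\ref{thm:gen}.

For Theorem~\ref{thm:main}, take $\Omega=\{-1,1\}$, $k(x,y)=1+\rho xy$, $\alpha=1-\rho$ and $\beta=1+\rho$. Then $R=(1+\rho)d(\rho)$, so $R/\alpha=2\pi C_\tau^2$.
\end{proof}

The three remaining lemmas are proved in the next three subsections. The first two use the following observation. If $\E e^{\delta\Gamma/2}\le1$, then the inequality $t_+\le\frac2\delta e^{\delta t/2}$ gives
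\begin{equation}\label{eq:tail}
\E(\Gamma-\delta V)_+\le\frac2\delta e^{-\delta^2V/2}=\frac{2}{\delta}V^{-8}\le\frac1V .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:drift} on the drift}

First, we show that the energy budget is nearly always exhausted on $A$. Let $t=\delta/(8R)$ and $\xi_i=t\log h_i(X_i)$. By Lemma~\ref{lem:ent}, $\xi_i\le1$ and
\[
\E[\xi_i+\xi_i^2\mid\cF_{i-1}]\le t(1+8Rt)\Ent(h_i)\le t(1+\delta)R\,\cE(h_i).
\]
On the event $A\cap\{W<(1-2\delta)V\}$ we have $\sigma=n$ and $\sum_i\xi_i=t\log g(X)>tRV$. There the exponent in \eqref{eq:exp} is at least
\[
tRV\big(1-(1+\delta)(1-2\delta)\big)\ge\delta^2V/8=2\log V .
\]
By Markov's inequality,
\begin{equation}\label{eq:budget}
\Q\big(A\cap\{W<(1-2\delta)V\}\big)\le V^{-2}.
\end{equation}

Second, we compare $S$ with $W$. We have $|S_i|\le1$, and $\E[S_i\mid\cF_{i-1}]=e_i$ by \eqref{eq:ei}. Since $S_i$ is a difference of two nonnegative terms, Jensen's inequality gives
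\[
\E[S_i^2\mid\cF_{i-1}]\le\iint w_i(x,z)^2\big(h_i(z)+h_i(x)\big)\le2e_i .
\]
The last step uses that $h_i(x)<h_i(z)$ whenever $w_i(x,z)>0$. Now \eqref{eq:exp} with $\xi_i=-\delta S_i/2$ shows that $\Gamma:=(1-\delta)W-S$ satisfies $\E e^{\delta\Gamma/2}\le1$.

Finally, let $\theta=\eta\one_A/g(X)\in[0,1]$. Then $\E\theta=\eta\mu(A)$ and $\eta\,\E_\mu[\one_AS]=\E[\theta S]$. By \eqref{eq:budget} and \eqref{eq:tail},
\begin{align*}
\E[\theta S]&=(1-\delta)\E[\theta W]-\E[\theta\Gamma]\\
&\ge(1-\delta)(1-2\delta)V\big(\E\theta-V^{-2}\big)-\delta V\,\E\theta-\frac1V
\ \ge\ (1-4\delta)V\,\E\theta-\frac2V.
\end{align*}
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:fluct} on the fluctuation}

Since $0\le w_i\le1$, $k\ge\alpha$ and $\int k(z,Y_i)\,d\omega(z)=1$, we have $-1/\alpha\le Z_i\le1$. So $L_i:=\alpha\sum_{j\le i}Z_j$ is a $(\cG_i)$-martingale with increments in $[-1,1]$. Put
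\[
\zeta_i:=\int w_i(x,X_i)^2\,d\omega(x)\in[0,1],\qquad
T:=\sum_i\E[\zeta_i\mid\cG_{i-1}]=\sum_i\iint w_i(x,z)^2k(z,Y_i).
\]
Lemma~\ref{lem:comp} gives $\langle L\rangle_n\le\alpha T$, while \eqref{eq:ei} gives $W=\sum_i\E[\zeta_i\mid\cF_{i-1}]$.

Thus $T$ and $W$ compensate the same sum in two filtrations, and this forces them to be close. Apply \eqref{eq:exp} to $-\delta\zeta_i$ with $(\cG_i)$, and to $\delta\zeta_i$ with $(\cF_i)$. Since $\zeta_i^2\le\zeta_i$, we get
\[
\E\exp\Big(\delta(1-\delta)T-\delta\sum_i\zeta_i\Big)\le1,\qquad
\E\exp\Big(\delta\sum_i\zeta_i-\delta(1+\delta)W\Big)\le1 .
\]
By Cauchy--Schwarz, $\Gamma':=(1-\delta)T-(1+\delta)W$ satisfies $\E e^{\delta\Gamma'/2}\le1$. The bound $W\le(1-2\delta)V+1$ gives
\[
(1+\delta)W+\delta V\le V+2\le(1-\delta)(1+3\delta)V .
\]
Hence $(1-\delta)\big(T-(1+3\delta)V\big)\le\Gamma'-\delta V$, and \eqref{eq:tail} yields $\E(T-(1+3\delta)V)_+\le2/V$. Therefore
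\[
\E\big(\langle L\rangle_n-(1+3\delta)\lambda\big)_+\le1 .
\]
Lemma~\ref{lem:clt} with $v=(1+3\delta)\lambda$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:lower} on the lower bound}

Let $B=\{x:k(x,y_0)=\beta\}$, $p=\omega(B)$ and $q=p\beta$, so that $1-q=(1-p)\alpha$. The density $k(\cdot,y_0)$ has entropy and energy
\[
D=q\log\beta+(1-q)\log\alpha,\qquad e_0=\frac{(q-p)^2}{q(1-p)}\le1,
\]
and $D=Re_0$ by Lemma~\ref{lem:ent}. Set
\[
m=\Big\lceil\frac{R\Lambda/\alpha+\log\Lambda}{D}\Big\rceil,\qquad j=\lfloor m(1-q)\rfloor,\qquad
\Lambda'=\alpha me_0,\qquad \chi=\frac\beta{\beta-\alpha}=\frac{q(1-p)}{q-p}.
\]
Since $R\ge\frac12$, we have $\Lambda\le\Lambda'\le\Lambda+2\log\Lambda+1$. Also $v:=mq(1-q)=\chi^2\Lambda'\ge\Lambda$.

\paragraph{One point mass.} On $\Omega^m$, let $f_0$ be the density of the point mass at $(y_0,\dots,y_0)$. Let $J$ count the coordinates outside $B$. Then $Kf_0=\beta^{m-J}\alpha^J$. On $A_0=\{J\le j\}$ this is at least
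\[
\eta_0:=\beta^{m-j}\alpha^j\ge e^{mD}\ge\Lambda\eta .
\]
The number $\eta_0\,\mu(J=j)$ is the mass that the binomial law with parameters $m$ and $1-q$ gives to $j$. Since $j$ is within $1$ of the mean, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\eta_0\,\mu(J=j)=\frac{1+O(1/v)}{\sqrt{2\pi v}} .
\end{equation}

Under $\mu$, the variable $J$ is binomial with parameters $m$ and $1-p$. Induction on $j$ gives
\[
\E_\mu\big[(m(1-p)-J)\one_{J\le j}\big]=(1-p)(m-j)\,\mu(J=j).
\]
For $1\le i\le j$,
\[
\frac{\mu(J=i-1)}{\mu(J=i)}=\frac{ip}{(m-i+1)(1-p)}\le\frac\alpha\beta .
\]
So $\bar J:=\E_\mu[j-J\mid J\le j]$ satisfies $\bar J\le\frac\alpha\beta(\bar J+1)$, that is, $\bar J\le\chi-1$. Consequently
\[
\frac{\mu(A_0)}{\mu(J=j)}=\frac{(1-p)(m-j)}{m(1-p)-j+\bar J}
\ge\frac{mq(1-p)}{m(q-p)+\chi}=\frac{\chi}{1+1/(me_0)}\ge\frac{\chi}{1+1/\Lambda}.
\]
Together with \eqref{eq:stirling} and $v=\chi^2\Lambda'$, this gives
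\begin{equation}\label{eq:one}
\eta_0\,\mu(A_0)\ge\Big(1-c\,\frac{\log\Lambda}\Lambda\Big)\frac1{\sqrt{2\pi\Lambda}} .
\end{equation}

\paragraph{Adjusting the level.} Let $N=\lceil\eta_0/\eta\rceil-1$, so that $(1-1/\Lambda)\eta_0/\eta\le N<\eta_0/\eta$. On $\Omega^{mN}$, let $f$ be the average of $N$ copies of $f_0$, placed on disjoint blocks of coordinates. If at least one block lies in $A_0$, then $Kf\ge\eta_0/N>\eta$. Markov's inequality gives $N\mu(A_0)\le N/\eta_0\le1/\eta$. Hence
\[
\eta\,\mu(Kf>\eta)\ge\eta\big(1-(1-\mu(A_0))^N\big)\ge\eta N\mu(A_0)\Big(1-\frac1{2\eta}\Big).
\]
The lemma now follows from \eqref{eq:one}. \qed

\subsection{Proof of Theorem~\ref{thm:iso} on the bound at every level}

We return to the uniform hypercube, where $h_i(x)=1+b_ix$ with $|b_i|\le\rho$. We need a weighted relative of Bobkov's two-point inequality \cite{Bob}, proved in Section~\ref{sec:tech}. See \cite{AI} for related lower bounds on unweighted square functions.

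\begin{lemma}[Weighted two-point inequality]\label{lem:two}
If $N\pm a\in[0,1]$ and $|b|\le\rho$, then
\[
I(N)^2\le2d(\rho)\,a^2+\frac12\Big(\frac{I(N+a)^2}{1+b}+\frac{I(N-a)^2}{1-b}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Assume $\mu(A)>0$. Write $N_i=\E_\mu[\one_A\mid\cF_i]=N_{i-1}+a_iX_i$, with $a_i$ measurable with respect to $\cF_{i-1}$. Put
\[
u_i=\frac{a_i}{M_{i-1}},\qquad \cD=\sum_i\E_\mu\frac{a_i^2}{M_{i-1}}=\sum_i\E u_i^2 .
\]
Lemma~\ref{lem:two} gives
\[
\frac{I(N_{i-1})^2}{M_{i-1}}\le2d(\rho)\frac{a_i^2}{M_{i-1}}+\E_\mu\Big[\frac{I(N_i)^2}{M_i}\,\Big|\,\cF_{i-1}\Big].
\]
Since $I(N_n)=0$, summing over $i$ yields $I(\mu(A))^2\le2d(\rho)\cD$.

Now take the flow $w_i(x,z)=(u_i(z-x))_+$. Then $S_i=u_iX_i$, so $\E_\mu[\one_AS]=\cD$. By Lemma~\ref{lem:comp}, $\E Z=0$ and $\E Z^2\le\kappa\cD$. Thus
\[
\eta\,\cD\le\E[(\one_A-\nu(A))Z]\le\sqrt{\nu(A)(1-\nu(A))\,\kappa\cD}.
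\]
Combining the two bounds on $\cD$ and using $2\kappa d(\rho)=4\pi C_\tau^2$ proves \eqref{eq:iso}.

For the last assertion, write $\mu(A)=a=\bar\Phi(r)$ and $t=\eta a\le\nu(A)$. Let $m(t)=\frac14$ for $t\le\frac12$, and $m(t)=t(1-t)$ otherwise. Then \eqref{eq:iso} gives $t^2H(r)^2\le4\pi C_\tau^2\,m(t)$. Since $\log\eta=\log(t/a)$, it suffices to show that
\begin{equation}\label{eq:calc}
m(t)\log(t/a)\le\frac\pi{16}H(r)^2 .
\end{equation}

Suppose $a\le\frac12$. By \eqref{eq:mills} and $H(0)^2=2/\pi$,
\[
\log\frac1{2a}=\int_0^rH\le\frac\pi2\int_0^rHH'=\frac\pi4H(r)^2-\frac12 .
\]
Also $m(t)\log(2t)\le(1-t)(2t-1)_+\le\frac18$. As $m(t)\le\frac14$, these two bounds give \eqref{eq:calc}.

Suppose $a>\frac12$. The left side of \eqref{eq:calc} is at most $(1-t)(t-a)/a\le(1-a)^2/2$. Since $H(r)=I(a)/a$, it is enough to check that
\[
G(a):=I(a)-\sqrt{8/\pi}\,a(1-a)\ge0 .
\]
We have $G(\frac12)=G'(\frac12)=G(1)=0$, and $G''=2\sqrt{8/\pi}-1/I$ decreases on $[\frac12,1)$. So $G$ first increases and then decreases on $[\frac12,1]$, and it is nonnegative there.
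\end{proof}

\section{Technical proofs of auxiliary lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $U(z,r)=\E(z+\sqrt r\,G)_+$, where $G$ is standard normal. For $r\ge1$ we have $U(z,r)\ge z_+$, $\ 0\le U_{zz}\le1$ and $|U_{zzz}|\le1/r$. Put
\[
r_i=1+(v-\langle L\rangle_i)_+,\qquad v_i=\langle L\rangle_i-\langle L\rangle_{i-1},\qquad v_i'=r_{i-1}-r_i .
\]
These quantities are predictable, and $0\le v_i'\le v_i\le1$.

Use $U(z,r_{i-1})=\E U(z+\sqrt{v_i'}\,G,r_i)$, and expand $U(\cdot,r_i)$ to third order at $L_{i-1}$. The conditional third absolute moment of $L_i-L_{i-1}$ is at most $v_i$. So the conditional expectation of $U(L_i,r_i)-U(L_{i-1},r_{i-1})$ is at most
\[
\frac{v_i-v_i'}2+c\,\frac{v_i}{r_i}\le c\Big(v_i-v_i'+\frac{v_i'}{r_i}\Big).
\]
Now $\sum_i(v_i-v_i')=(\langle L\rangle_n-v)_+$. Since $r_{i-1}\le2r_i$, we also have
\[
\sum_i\frac{v_i'}{r_i}\le2\sum_i\frac{r_{i-1}-r_i}{r_{i-1}}\le2\log(1+v).
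\]
Sum over $i$ and use $U(0,r_0)=\sqrt{(1+v)/(2\pi)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $F$ be a function on $\Omega^n$. Given $Y$, replacing $X_i$ by $z$ multiplies the density of $X$ with respect to $\mu$ by $k(z,Y_i)/k(X_i,Y_i)$. Also, $w_i$ depends only on earlier coordinates. Exchanging the roles of $X_i$ and $z$ in the second term of $Z_i$ therefore gives
\[
\E[F(X)Z_i]=\E\int w_i(z,X_i)\big(F(X)-F(X^{i\to z})\big)\,d\omega(z).
\]
The same identity holds with $\E_\mu$ and $S_i$ in place of $\E$ and $Z_i$. Taking $F=\one_A$, we obtain
\[
\E[\one_AZ_i]-\eta\,\E_\mu[\one_AS_i]
=\E_\mu\int w_i(z,X_i)\big(g(X)-\eta\big)\big(\one_A(X)-\one_A(X^{i\to z})\big)\,d\omega(z).
\]
The integrand is nonnegative, both when $X\in A$ and when $X\notin A$. This proves the first claim.

Next condition on $\cG_{i-1}$, and abbreviate $k(\cdot,Y_i)$ to $k(\cdot)$. The same exchange shows that every function $F$ on $\Omega$ satisfies
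\[
\E[F(X_i)Z_i\mid\cG_{i-1}]=\iint w_i(x,z)k(z)\big(F(z)-F(x)\big).
\]
Taking $F=1$ shows that $Z_i$ is conditionally centered. Now choose $F$ with $F(X_i)=Z_i$, and let $v$ be the conditional variance of $Z_i$. By Cauchy--Schwarz,
\[
v^2\le\iint w_i(x,z)^2\frac{k(z)}{k(x)}\ \cdot\iint\one_{w_i(x,z)>0}\,k(x)k(z)\big(F(z)-F(x)\big)^2 .
\]
Each unordered pair $\{x,z\}$ is counted at most once in the last integral, so that integral is at most $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
For $u,v>0$, direct integration gives
\[
\frac{(u-v)^2}{\max\{u,v\}}=u+v-6\int_0^\infty\Big(1-\frac tu\Big)_+\Big(1-\frac tv\Big)_+dt .
\]
Symmetrizing the definition of $\cE$ and using $\int h=1$, we obtain
\[
\cE(h)=1-3\int_0^\infty\Big(\int\Big(1-\frac th\Big)_+d\omega\Big)^2dt .
\]
Thus $\cE(h)$ is a \emph{concave} function of the law of $h$, while $\Ent(h)$ is a linear function of that law. Every finitely supported law of mean $1$ on $[\alpha,\beta]$ is a mixture of such laws with at most two atoms. So it suffices to treat a law of mean $1$ on two points $v<1<u$ of $[\alpha,\beta]$.

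For such a law, let $\Delta$ be the second divided difference of $t\log t$ at the points $v,1,u$. Then
\[
\cE=\frac{(u-1)(1-v)}u,\qquad \Ent=(u-1)(1-v)\,\Delta .
\]
The ratio $\Ent/\cE=u\Delta$ equals $R(v,u)$, as defined in \eqref{eq:R}. Since $(t\log t)''=1/t$, the Hermite--Genocchi formula for divided differences gives
\[
R(v,u)=\iint_{s,t\ge0,\ s+t\le1}\frac{u}{sv+tu+(1-s-t)}\,ds\,dt .
\]
The integrand increases with $u$ and decreases with $v$. Hence $R(v,u)\le R(\alpha,\beta)$. This proves the inequality and its equality case.

The integrand is at least $1$, so $R\ge\frac12$. For $u=\beta$ it is also at least $1/(t+1/\beta)$, so
\[
R\ge\frac12\int_0^{1/2}\frac{dt}{t+1/\beta}=\frac12\log\Big(1+\frac\beta2\Big).
\]
Therefore $2+\log\beta\le2+\log2+2R\le8R$. Finally, for $0<u\le\beta$,
\[
u\log^2u=\int_1^u(2+\log t)\log t\,dt\le(2+\log\beta)\int_1^u\log t\,dt=(2+\log\beta)(u\log u-u+1).
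\]
Put $u=h$ and integrate against $\omega$ to get the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
If $a=0$, the claim follows from the convexity of $t\mapsto1/(1+tb)$. Otherwise let $F(t)=I(N+ta)^2/(1+tb)$. This function is continuous on $[-1,1]$ and smooth inside. With $I$ and $I'$ evaluated at $N+ta$, the identity $II''=-1$ gives
\[
F''(t)=\frac2{1+tb}\Big(aI'-\frac{bI}{1+tb}\Big)^2-\frac{2a^2}{1+tb}\ge-\frac{2a^2}{1+tb}.
\]
Hence
\[
F(0)-\frac{F(1)+F(-1)}2\le a^2\int_{-1}^1\frac{1-|t|}{1+tb}\,dt=a^2\int_0^1\frac{2(1-t)}{1-t^2b^2}\,dt .
\]
The last integral increases with $|b|$, and it equals $2d(\rho)$ at $|b|=\rho$.
\end{proof}

\appendix
\section{Proof of the Gaussian counterpart}\label{app:gauss}

Steps 2 and 3 below use Shaposhnikov's device of returning the drift to the origin, together with his orthogonality and Girsanov identities \cite[Section~2]{Sha}. The new points are the choice of drift and the exact Gaussian law in Step 3. The It\^o computation in Step 1 is in the spirit of the martingale proofs of Bobkov's inequality \cite{CHL,BM}.

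\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
To prove \eqref{eq:giso}, we may assume $\gamma_n(A)>0$. We may also assume that $f$ is bounded. Indeed, the general case follows by applying the result to $f_j/\|f_j\|_1$ at the level $\eta/\|f_j\|_1$, where $f_j=\min\{f,j\}$, and letting $j\to\infty$.

Let $B$ be a Brownian motion in $\mathbb R^n$ with filtration $(\cF_t)$. In this appendix, $\E$ denotes expectation under its law. Put $t_0=\rho^2$, $F=f(B_1)$ and $G(x)=\int f(x+sy)\,d\gamma_n(y)$. The function $G$ is smooth, bounded and Lipschitz, and $\E[F\mid\cF_{t_0}]=G(B_{t_0})$. We identify $A$ with the event $\{G(B_{t_0})>\eta\}$. It has probability $\gamma_n(A)$, and it has probability $\nu(A)$ under the measure $\Q$ with density $F$.

\emph{Step 1: a drift built from $A$.} For $t<t_0$, let $N_t=\E[\one_A\mid\cF_t]\in(0,1)$, and write $dN_t=a_t\cdot dB_t$. Define
\[
\varrho_t=\exp\Big(-\frac12\int_0^t\frac{|a_v|^2}{I(N_v)^2}\,dv\Big),\qquad u_t=\frac{\varrho_t\,a_t}{I(N_t)} .
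\]
Then $\int_0^t|u_v|^2\,dv=1-\varrho_t^2\le1$. By It\^o's formula and $II''=-1$,
\[
d\big(\varrho_tI(N_t)\big)=\varrho_tI'(N_t)\,dN_t-u_t\cdot a_t\,dt .
\]
Here $u_t\cdot a_t\ge0$, and $\varrho_tI(N_t)$ is bounded and tends to $0$ as $t\uparrow t_0$. Localization and It\^o's isometry therefore give
\begin{equation}\label{eq:g1}
I(\gamma_n(A))=\E\int_0^{t_0}u_t\cdot a_t\,dt=\E\Big[\one_A\int_0^{t_0}u_t\cdot dB_t\Big].
\end{equation}

\emph{Step 2: comparison.} Let $U=\int_0^{t_0}u_t\,dt$, and set $u_t=-U/s^2$ on $[t_0,1]$. Then $\int_0^1u_t\,dt=0$. Since $|U|^2\le t_0$, the integral $L=\int_0^1u_t\cdot dB_t$ has quadratic variation $[L]\le1+t_0/s^2=1/s^2$.

The Clark--Ocone formula for the Lipschitz function $(G-\eta)_+$ gives
\[
\E\Big[(F-\eta)\one_A\int_0^{t_0}u_t\cdot dB_t\Big]=\E\big[\one_A\nabla G(B_{t_0})\cdot U\big].
\]
Since $\E[F\,(B_1-B_{t_0})\mid\cF_{t_0}]=s^2\nabla G(B_{t_0})$, the same expression with the integral over $[t_0,1]$ has the opposite value. Thus $\E[(F-\eta)\one_AL]=0$. With \eqref{eq:g1}, this gives
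\[
\eta\,I(\gamma_n(A))=\E_\Q[\one_AL].
\]

\emph{Step 3: an exact Gaussian law.} Let $\xi\in\mathbb R$. Because $\int_0^1u_t\,dt=0$, the Girsanov shift by $\xi u$ does not move $B_1$. Hence
\[
\E\big[Fe^{\xi L-\xi^2[L]/2}\big]=\E F=1 .
\]
Let $\Xi$ be an independent standard normal variable, and put $L'=L+(s^{-2}-[L])^{1/2}\,\Xi$. Then $\E_\Q e^{\xi L'}=e^{\xi^2/(2s^2)}$ for all $\xi$, so $sL'$ is standard normal under $\Q$. Among events of a given probability, an upper level set of $L'$ maximizes the integral of $L'$. Therefore
\[
\E_\Q[\one_AL]=\E_\Q[\one_AL']\le I(\nu(A))/s ,
\]
which proves \eqref{eq:giso}.

\emph{Step 4: the tail.} Let $s\eta\ge1$. If $\gamma_n(A)\ge\frac12$, then $\nu(A)>\gamma_n(A)$ gives $I(\nu(A))<I(\gamma_n(A))$, contrary to \eqref{eq:giso}. So $\gamma_n(A)<\frac12$. Moreover $I(\gamma_n(A))\le\varphi(0)/(s\eta)=\varphi(r)$. Hence $\gamma_n(A)\le\bar\Phi(r)$.

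For the lower bound, let $f$ depend on one coordinate, and let $f\,d\gamma_1$ converge weakly to the point mass at $r/\rho$. Then $P^{\rm OU}_\tau f$ converges pointwise to
\[
\frac1s\exp\Big(\frac{x^2}2-\frac{(x-r)^2}{2s^2}\Big).
\]
This function exceeds $\eta$ exactly on $(r,br)$, where $b=(1+s^2)/\rho^2$. Since $H$ is increasing,
\[
\frac{\bar\Phi(br)}{\bar\Phi(r)}\le\frac{\varphi(br)}{\varphi(r)}=(s\eta)^{-4s^2/\rho^4}.
\]
Fatou's lemma now gives \eqref{eq:gtail}.

\emph{Step 5: the least constant.} For $\eta\ge1/s$,
\[
\eta\sqrt{\log\eta}\;\bar\Phi(r)=\frac1{s\sqrt{4\pi}}\cdot\frac{\sqrt{r^2+\log(1/s^2)}}{H(r)} .
\]
The last fraction tends to $1$ as $\eta\to\infty$. By \eqref{eq:gtail}, no constant below $1/(s\sqrt{4\pi})$ is admissible.

If $\tau\ge1$, then $\log(1/s^2)<0.15$, while $H(r)^2-r^2\ge2/\pi$ by \eqref{eq:mills}. So the fraction is at most $1$. For $\eta<1/s$, Markov's inequality suffices, because $\log\eta<0.075<1/(4\pi)$.
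\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.
\bibitem{AI} N. Alpay and P. Ivanisvili. Sharp lower bounds for dyadic square functions of indicator functions of sets. arXiv:2502.16045, 2025.
\bibitem{BBBOW} K. Ball, F. Barthe, W. Bednorz, K. Oleszkiewicz and P. Wolff. $L^1$-smoothing for the Ornstein--Uhlenbeck semigroup. \emph{Mathematika} 59 (2013), 160--168.
\bibitem{BM} F. Barthe and B. Maurey. Some remarks on isoperimetry of Gaussian type. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.
\bibitem{Bob} S. G. Bobkov. An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25 (1997), 206--214.
\bibitem{CHL} M. Capitaine, E. P. Hsu and M. Ledoux. Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces. \emph{Electron. Commun. Probab.} 2 (1997), 71--81.
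\bibitem{Chen} Y. Chen. Talagrand's convolution conjecture up to $\log\log$ via perturbed reverse heat. arXiv:2511.19374, 2025.
\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996), 695--750.
\bibitem{EL} R. Eldan and J. R. Lee. Regularization under diffusion and anticoncentration of the information content. \emph{Duke Math. J.} 167 (2018), 969--993.
\bibitem{GMRS} N. Gozlan, M. Madiman, C. Roberto and P.-M. Samson. Deviation inequalities for convex functions motivated by the Talagrand conjecture. \emph{J. Math. Sci.} 238 (2019), 453--462.
\bibitem{Leh} J. Lehec. Regularization in $L_1$ for the Ornstein--Uhlenbeck semigroup. \emph{Ann. Fac. Sci. Toulouse Math.} 25 (2016), 191--204.
\bibitem{LGF} J. Lu, S. Guo and E. X. Fang. Weak-type bounds for convolution on the Boolean hypercube. arXiv:2608.15515, 2026.
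\bibitem{Mar} A. Marsh. Talagrand's convolution bound for tensor powers of finite-state Markov semigroups. arXiv:2611.14869, 2026.
\bibitem{Sha} A. Shaposhnikov. Some remarks on Talagrand's convolution conjecture. arXiv:2609.11290, 2026.
\bibitem{Tal89} M. Talagrand. A conjecture on convolution operators, and a non-Dunford--Pettis operator on $L^1$. \emph{Israel J. Math.} 68 (1989), 82--88.
\bibitem{Tal16} M. Talagrand. Regularization from $L^1$ by convolution. Note at \texttt{michel.talagrand.net/prizes/convolution.pdf}, 2016.
\bibitem{XZ} Y. Xiang and Z. Zhang. Layerwise terminal discrepancy in Chen's reverse-heat coupling on the Boolean cube. arXiv:2606.04573, 2026.
\end{thebibliography}

\end{document}
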